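\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,colonequals}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\arabic*)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\tilt}{\mathsf{tilt}}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cone}{cone}
\newcommand{\rDPic}{\overline{\DPic}}
\newcommand{\Kb}{\mathrm{K^b}}
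\newcommand{\op}{\mathrm{op}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{\textsc{The Derived Picard Groups of Tame Blocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A block of a finite group has tame representation type when its defect groups are dihedral, semidihedral or generalised quaternion. We determine the derived Picard group of every such block, modulo the Morita self-equivalences which fix the simple modules. The answer is given by braid groups, and does not depend on the scalars left undetermined by Erdmann's classification. The proof compares mutation of tilting complexes with wall crossing in a hyperplane arrangement. The resulting action of the fundamental group is faithful except for semidihedral blocks with three simple modules, where we find its kernel. As consequences, we settle the case left open in Eisele's comparison of the tilting posets of blocks, and show that the derived Picard group of a tame block over the Witt vectors is finitely presented.
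\end{abstract}
\subjclass[2020]{Primary 16E35; Secondary 20C20, 20F36}
\maketitle

\section{Introduction}

The derived Picard group $\DPic(A)$ of an algebra $A$ is its group of standard derived autoequivalences. Rouquier--Zimmermann began the study of these groups for blocks of finite groups, and found braid groups inside them \cite{RZ}. Blocks with cyclic defect groups have since been treated in detail, see \cite{Z,VZ}. This paper solves the corresponding problem for the next class of blocks, those of tame representation type.

There are two parts to such a problem. One has to decide which tilting complexes have the same endomorphism algebra, and one has to find all the relations between the equivalences that they induce. We reduce the first part to three explicit calculations, and the second to the topology of two small hyperplane arrangements.

\subsection{Background and Motivation}
Let $B$ be a block of a finite group over an algebraically closed field $k$ of characteristic two, with a dihedral, semidihedral or generalised quaternion defect group. We call $B$ a \emph{tame block}, and count the Klein four group $V_4$ as dihedral. The number $\ell$ of simple $B$-modules is at most three. Erdmann described these blocks by quivers and relations, up to some scalars when $\ell=2$ \cite{Er}, and Holm reduced her list to a few families using derived equivalences \cite{H1,H2}.

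Eisele--Janssens--Raedschelders proved that every tilting complex for $B$ is an iterated mutation of $B$ \cite{EJR}. This produces all the standard equivalences, but not the relations between them. The closest result to ours is due to Eisele \cite{Ei2}. He showed that two blocks with the same value of $\ell$, whose defect groups are both dihedral or both quaternion, have isomorphic posets of tilting complexes, except possibly in the quaternion case with $\ell=2$. For $\ell\neq2$ he also compared the subgroups of the derived Picard groups which act trivially on the centre. These results compare blocks with each other rather than identify the groups, and they do not include semidihedral defect groups. Dihedral blocks with $\ell=3$ are Brauer graph algebras, whose derived equivalences have also been studied geometrically \cite{OZ}.

\subsection{New Results}
Write $\Pic_0(B)$ for the group of Morita self-equivalences of $B$ which fix every simple module. It is a normal subgroup of $\DPic(B)$, and we set $\rDPic(B)\colonequals\DPic(B)/\Pic_0(B)$. Let $\PBr_n$ be the pure braid group on $n$ strands, with standard generators $A_{ij}$, and let $\Art(\widetilde C_2)$ be the Artin group of affine type $\widetilde C_2$.

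\begin{theorem}[Theorems \ref{two}, \ref{three}]\label{intromain}
If $B$ is a tame block with $\ell$ simple modules, then $\rDPic(B)$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\ell&\text{defect group}&\rDPic(B)\\\hline
1&\text{any}&\Z\\
2&\text{any}&\PBr_3\cong\Z\times F_2\\
3&V_4\text{ or }Q_8&(\Z\times\Art(\widetilde C_2))\rtimes\mathfrak S_3\\
3&\text{other dihedral or quaternion}&(\Z\times\Art(\widetilde C_2))\rtimes\mathfrak S_2\\
3&\text{semidihedral}&\PBr_4/\langle\!\langle A_{12}^2\rangle\!\rangle
\end{array}
\]
\end{theorem}

The first row is well known, since a tilting complex over a local algebra is a shifted progenerator \cite{RZ}. We do not compute the linear algebraic group $\Pic_0(B)$, nor the class of the extension.

The groups in the table arise from the real hyperplane arrangements
\[
\cH_2\colon\ \xi_0\xi_1(\xi_0+\xi_1)(\xi_0-\xi_1)=0,\qquad
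\cH_3\colon\ \xi_0\xi_1\xi_2\prod(\xi_0\pm\xi_1\pm\xi_2)=0.
\]
Hirano--Wemyss \cite{HW} and August \cite{Au} used the Deligne groupoid of an arrangement to obtain faithful actions for $3$-fold flops and for their contraction algebras. We use their method of matching shortest paths with two-term tilting complexes. For semidihedral blocks with $\ell=3$ the matching is not bijective, as some pairs of adjacent chambers give the same complex. Theorem \ref{kernel} allows for this, and these pairs account for the relation $A_{12}^2=1$. In all the other cases the arrangement determines the poset $\tilt B$ of basic tilting complexes.

\begin{theorem}[Corollary \ref{posets}]
The poset $\tilt B$ is the same for all tame blocks with two simple modules. It is also the same for all dihedral and quaternion blocks with three simple modules.
\end{theorem}

In particular, the exception in Eisele's theorem on posets is unnecessary. Finally, we lift to characteristic zero.

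\begin{theorem}[Theorem \ref{witt}]
Let $\Lambda$ be the block over the Witt vectors of $k$ which lifts a tame block $B$. Then $\DPic(\Lambda)\to\rDPic(B)$ has finite kernel, and its image has finite index. In particular, $\DPic(\Lambda)$ is finitely presented.
\end{theorem}

\subsection{Conventions}
The field $k$ is algebraically closed of characteristic two. Modules are right modules, and paths are composed from left to right. Given primitive idempotents $e_i$ of an algebra $A$, we put $P_i=e_iA$ and identify $\Hom_A(P_j,P_i)$ with $e_iAe_j$, so that composition of maps is multiplication in $A$. An isomorphism of algebras is \emph{labelled} if it sends each $e_i$ to $e_i$. We write $K_0(A)$ for the Grothendieck group of $\Kb(\proj A)$. Its Euler form is called the \emph{Cartan form}.

\section{Preliminaries}

\subsection{Tilting Complexes}
Let $A$ be a basic symmetric $k$-algebra with $n$ simple modules. Over such an algebra, silting complexes are tilting \cite[2.8]{AI}. The set $\tilt A$ is partially ordered by setting $T\geq U$ if $\Hom(T,U[r])=0$ for all $r>0$. For $T=\bigoplus T_i\in\tilt A$, the classes $[T_i]$ form a basis of $K_0(A)$, and we write $C(T)\subset K_0(A)\otimes\R$ for the closed cone that they span.

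Given a set $I$ of indices, write $T_I=\bigoplus_{i\in I}T_i$ and form a triangle
\begin{equation}\label{exchange}
T_I\to E\to T_I^*\to T_I[1]
\end{equation}
whose first map is a minimal left $\add(T/T_I)$-approximation. The \emph{left mutation} $\mu_IT\colonequals T/T_I\oplus T_I^*$ again lies in $\tilt A$, and right mutation $\mu_I^{-1}$ is defined dually \cite{AI}. The \emph{mutation graph} has vertex set $\tilt A$ and arrows $T\to\mu_iT$. An object is \emph{two-term relative to $T$} if it is the cone of a map in $\add T$. For $U\in\tilt A$, this is equivalent to $T\geq U\geq T[1]$.

\begin{proposition}\label{known}
Let $T\in\tilt A$, and take two-term objects relative to $T$.
\begin{enumerate}
\item \cite{AIR,DIJ} A two-term object $U$ with $\Hom(U,U[1])=0$ is determined by its class. It is tilting if it has $n$ non-isomorphic indecomposable summands.
\item \cite[\S6]{DIJ} The cones of distinct basic two-term tilting complexes meet in a common proper face. Each facet of such a cone $C(U)$ lies in exactly one other, say $C(U')$. If $C(U)$ and $C(T)$ are on the same side of this facet, then $U'$ is the corresponding left mutation of $U$.
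\item \cite[1.2]{AM}, \cite[3.5]{Ai} Suppose that there are only finitely many basic two-term tilting complexes relative to each iterated left mutation of $A$. Then $A$ is \emph{tilting-discrete}, meaning that all intervals in $\tilt A$ are finite. In this case, $T\geq U$ if and only if there is a directed path from $T$ to $U$ in the mutation graph.
\end{enumerate}
\end{proposition}

Any finite subset of $\tilt A$ has a lower bound of the form $A[r]$, so the mutation graph of a tilting-discrete algebra is connected.

If there is a labelled isomorphism $\End(T)\cong A$, then some element of $\DPic(A)$ sends each $P_i$ to $T_i$ \cite{R1}. The elements which fix every $P_i$ form $\Pic_0(A)$. Since equivalences commute with mutation, for tilting-discrete $A$ this subgroup is the kernel of the action on the indecomposable summands of tilting complexes. Thus it is normal, and $\rDPic(A)$ is a derived invariant.

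\subsection{Hyperplane Arrangements}\label{arr}
Let $\cH$ be a real simplicial arrangement with complexified complement $M$. Consider the graph whose vertices are the chambers, with an arrow in each direction across every wall. An \emph{atom} is a directed path which crosses no hyperplane twice. Given a chamber $C$ and a face of $C$ of codimension two, two atoms lead from $C$ to the opposite chamber around that face. Attaching a $2$-cell along each such pair gives the $2$-skeleton $\cS$ of the Salvetti complex.

By \cite{De,S}, the fundamental groupoid of $\cS$ is equivalent to that of $M$, compatibly with linear symmetries of $\cH$. An arrow corresponds to a positive half turn around a complex hyperplane. Moreover, atoms with the same endpoints are homotopic in $\cS$. We write $\Delta$ for the class of an atom from any chamber $C$ to $-C$. Every atom from $C$ extends to one ending at $-C$, and for an arrow $s$ with antipode $\bar s$ we have
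\begin{equation}\label{natural}
s\Delta=\Delta\bar s.
\end{equation}

\subsection{Tame Blocks}\label{algebras}
The algebras below are quotients of completed path algebras by closed ideals. We allow an arrow to be redundant.

\begin{definition}
The algebra $A_2(p,s;\varepsilon,\lambda,\nu)$ has vertices $0$ and $1$, loops $\alpha$ at $0$ and $\eta$ at $1$, arrows $\beta\colon0\to1$ and $\gamma\colon1\to0$, and relations
\begin{gather*}
\beta\eta=\varepsilon(\alpha\beta\gamma)^{p-1}\alpha\beta,\qquad
\eta\gamma=\varepsilon(\gamma\alpha\beta)^{p-1}\gamma\alpha,\qquad
\gamma\beta=\varepsilon\eta^{s-1},\\
\alpha^2=\lambda(\beta\gamma\alpha)^{p-1}\beta\gamma+\nu(\beta\gamma\alpha)^p,\\
\omega_0\colonequals(\alpha\beta\gamma)^p=(\beta\gamma\alpha)^p,\qquad
\omega_1\colonequals\eta^s=(\gamma\alpha\beta)^p.
\end{gather*}
\end{definition}

\begin{definition}
For $m=(m_0,m_1,m_2)$, the algebra $A_3(m;\varepsilon,\delta)$ has vertices $i\in\Z/3$, arrows $x_i\colon i+1\to i+2$ and $y_i\colon i+2\to i+1$, and relations
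\begin{gather*}
x_{i+1}x_{i+2}=\varepsilon(y_ix_i)^{m_i-1}y_i,\qquad
y_{i+2}y_{i+1}=\delta(x_iy_i)^{m_i-1}x_i,\\
\omega_i\colonequals(x_{i+2}y_{i+2})^{m_{i+2}}=(y_{i+1}x_{i+1})^{m_{i+1}}.
\end{gather*}
\end{definition}

\begin{theorem}\label{holm}
\cite{Er,H1,H2} \textup{(see also \cite{ZZ,Ma})} A non-local tame block with defect group of order $4q$ is derived equivalent to one of the following symmetric algebras, for some $\nu\in k$ and $\lambda\in k^\times$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\ell=2&\ell=3\\\hline
\text{dihedral}&A_2(1,q;0,0,\nu),\ q\geq2&A_3((q,1,1);0,0),\ q\geq1\\\hline
\text{semidihedral}&A_2(1,q;0,1,\nu),\ q\geq4&A_3((q,2,1);1,0),\ q\geq4\\
&A_2(2,q;1,0,\nu),\ q\geq4&A_3((q,2,1);0,1),\ q\geq4\\\hline
\text{quaternion}&A_2(2,q;1,\lambda,\nu),\ q\geq4&A_3((q,2,2);1,1),\ q\geq2
\end{array}
\]
\end{theorem}

These belong to the families $D(2B)$, $SD(2B)_1$, $SD(2B)_2$, $Q(2B)_1$, $D(3K)$, $SD(3K)$ and $Q(3K)$ of the references. The presentations there differ from ours by redundant relations. Indeed, those algebras satisfy our relations and have the dimension allowed by Lemma \ref{recognise}(1).

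Let $\f_0,\dots,\f_{n-1}$ be the standard basis of $\R^n$, with coordinates $\xi_i$. We identify $K_0(A)\otimes\R$ with $\R^n$ by setting
\[
[P_0]=2\f_0,\quad[P_1]=\f_0+\f_1\quad(n=2),\qquad\qquad[P_i]=\f_{i+1}+\f_{i+2}\quad(n=3).
\]
The Cartan forms of the algebras in Theorem \ref{holm} are then
\begin{equation}\label{cartan}
p\xi_0^2+s\xi_1^2\qquad\text{and}\qquad m_0\xi_0^2+m_1\xi_1^2+m_2\xi_2^2.
\end{equation}
The rays of $\cH_n$ are spanned by the vectors $\pm2\f_i$ and $\pm\f_i\pm\f_j$ with $i\neq j$, which form a root system of type $C_n$. Finally, reversing paths gives labelled isomorphisms
\begin{equation}\label{opposite}
A_2(p,s;\varepsilon,\lambda,\nu)^{\op}\cong A_2(p,s;\varepsilon,\lambda,\nu),\qquad
A_3(m;\varepsilon,\delta)^{\op}\cong A_3(m;\delta,\varepsilon).
\end{equation}

\section{Relations Between Mutations}\label{relations}

In this section, $A$ is any basic symmetric algebra. We give conditions under which its mutation graph is controlled by a hyperplane arrangement.

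\subsection{Simple Connectedness}
We first record how mutations at different summands interact.

\begin{lemma}\label{meet}
Let $T\geq U$ in $\tilt A$, and let $I$ be a set of indices.
\begin{enumerate}
\item $\mu_IT\geq U$ if and only if $\mu_iT\geq U$ for all $i\in I$.
\item If $U\geq T[1]$ and $T/T_I\in\add U$, then $U\geq\mu_IT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Applying $\Hom(-,U)$ to \eqref{exchange} shows that $\mu_IT\geq U$ if and only if every map $T_I\to U$ factors through $\add(T/T_I)$. Equivalently, the top of the $\End(T)$-module $\Hom(T,U)$ contains none of the simple modules indexed by $I$. This can be checked one index at a time.

(2) For $r>0$, both $\Hom(U,E[r])$ and $\Hom(U,T_I[r+1])$ vanish. Hence so does $\Hom(U,T_I^*[r])$.
\end{proof}

The following is a two-dimensional form of the contractibility theorems of \cite{PSZ,QW}. We include a proof since we need the freedom to choose the cells.

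\begin{proposition}\label{simply}
Suppose that $A$ is tilting-discrete. For each $T\in\tilt A$ and each pair $I=\{i,j\}$, choose two directed paths from $T$ to $\mu_IT$, beginning with $\mu_i$ and $\mu_j$ respectively. Attaching a $2$-cell to the mutation graph along each chosen pair gives a simply connected complex.
\end{proposition}
\begin{proof}
We claim that any two directed paths from $T$ to $U$ are homotopic, and induct on the size of the interval between $U$ and $T$. There is nothing to prove if $T=U$. If the paths have the same first arrow, the inductive hypothesis applies. Otherwise they begin with $\mu_i\neq\mu_j$, and $\mu_IT\geq U$ by Lemma \ref{meet}. Choose a directed path $\pi$ from $\mu_IT$ to $U$. By induction, each of the two paths is homotopic to one side of the chosen cell followed by $\pi$, which proves the claim.

Given a closed walk, choose a lower bound $U$ for its vertices and join each vertex to $U$ by a directed path. This divides the walk into loops which are null-homotopic by the claim.
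\end{proof}

\subsection{Marked Complexes}
Let $\cH$ be a simplicial arrangement in $K_0(A)\otimes\R$, and fix on each of its rays a vector of $K_0(A)$, called its \emph{generator}. We assume that the classes $[P_i]$ are the generators of a chamber $C_0$.

\begin{definition}
A \emph{marked complex} over a chamber $C$ is a family $T=(T_g)$, indexed by the generators $g$ of $C$, such that $[T_g]=g$ and $\bigoplus T_g$ is a tilting complex. The $T_g$ may be decomposable, and we write $|T|$ for the associated basic tilting complex.

There is an \emph{arrow} $T\to T'$ if the chambers of $T$ and $T'$ are adjacent, $T_g\cong T'_g$ for their common generators, and $|T|\geq|T'|\geq|T|[1]$.
\end{definition}

Note that $C\subseteq C(|T|)$. By Proposition \ref{known}(1), $T$ is determined by $|T|$ and $C$. For the same reason, at most one arrow leaves $T$ across a given wall, and at most one enters.

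\begin{setup}\label{system}
Let $\cU$ be a set of marked complexes which contains $A$, is connected by arrows, and satisfies the following.
\begin{enumerate}[label={\normalfont(S\arabic*)}]
\item Across every wall of the chamber of each $T\in\cU$, there is an arrow from $T$ to a member of $\cU$, and an arrow from a member of $\cU$ to $T$.
\item The two sides of a $2$-cell of $\cS$, when lifted to $\cU$ from a common source, have the same target.
\item The lift of $\Delta$ from $A$ ends at $A[1]$.
\item For $T\in\cU$, the cone $C(|T|)$ is a chamber or a union of two adjacent chambers.
\end{enumerate}
\end{setup}

By (S1) and (S2), $\cU$ is the vertex set of a connected covering $\cS_\cU\to\cS$. We write $T\pi$ for the target of the lift of a path $\pi$ from $T$. When $C(|T|)$ consists of two chambers, the arrows across the wall between them do not change $|T|$, by Proposition \ref{known}(2). We call the resulting loop $T\to T'\to T$ a \emph{fold}.

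\begin{theorem}\label{kernel}
Under Setup \ref{system}, the following hold.
\begin{enumerate}
\item $A$ is tilting-discrete, and $T\mapsto|T|$ maps $\cU$ onto $\tilt A$.
\item The group $\pi_1(\cS_\cU)$ is normally generated by the folds.
\item If there are no folds, the mutation graph is the $1$-skeleton of the universal cover of $\cS$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{known}(2), an arrow $T\to T'$ outside a fold crosses a facet of $C(|T|)$, and $|T'|$ is the left mutation of $|T|$ at that facet. By (S1) and (S4), every facet is crossed by an arrow from $T$ or from its partner in a fold. The same applies to incoming arrows and right mutations. Thus the image of $\cU$ is a connected component of the mutation graph.

Since the shift commutes with arrows, (S3) and \eqref{natural} give $T\Delta=T[1]$ for all $T\in\cU$. Hence $|T|\geq|T\pi|\geq|T|[1]$ for every atom $\pi$. The finitely many cones $C(|T\pi|)$ cover all the chambers, so there are no other basic two-term tilting complexes relative to $|T|$. Now apply Proposition \ref{known}(3).

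(2) The folds are pairwise disjoint. Let $Y$ be obtained from $\cS_\cU$ by attaching a disc to each fold and contracting it to a point. We must show that $Y$ is simply connected. Its vertex set is $\tilt A$, and each arrow of the mutation graph is covered by one or two of its edges.

Suppose there are two edges over some arrow. Then the cones at both ends consist of two chambers, and their common facet consists of two walls. These four chambers surround a face of codimension two. The corresponding square in $\cS_\cU$ has two opposite sides in folds, so the two edges are homotopic in $Y$. Thus $\pi_1(Y)$ is a quotient of the fundamental group of the mutation graph.

It remains to find in $Y$ the cells required by Proposition \ref{simply}. Take $U\in\tilt A$ and $I=\{i,j\}$, and let $\Phi$ be the face of $C(U)$ spanned by the summands of $U/U_I$. Choose $T\in\cU$ with $|T|=U$, whose chamber has a face of codimension two contained in $\Phi$. Consider the $2$-cell with source $T$ around this face. Its sides give directed paths in the mutation graph from $U$ to some $V$. They leave $C(U)$ through the two different facets containing $\Phi$, so they begin with $\mu_i$ and $\mu_j$. Moreover $U/U_I\in\add V$, and $V\geq U[1]$ by the proof of (1). Lemma \ref{meet} now gives $V=\mu_IU$, as required.

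(3) In this case $Y=\cS_\cU$, and its $1$-skeleton is the mutation graph.
\end{proof}

\subsection{Passing to Autoequivalences}\label{autos}
Now let $A$ be an algebra from Theorem \ref{holm}, and take $\cH=\cH_n$ with the roots of $C_n$ as generators. The group $\Sigma=\{\pm1\}^n$ of sign changes acts freely on $M$ and on $\cS$. Set
\[
\Gamma\colonequals\pi_1(\cS/\Sigma,C_0)\cong\pi_1(M/\Sigma).
\]
Under Setup \ref{system}, $\Gamma$ acts transitively on the members of $\cU$ over the chambers in $\Sigma C_0$, and the stabiliser of $A$ is $N\colonequals\pi_1(\cS_\cU)$. If $T$ lies over $\sigma C_0$, we write $T_i$ for its summand of class $\sigma[P_i]$.

\begin{lemma}\label{group}
Suppose that Setup \ref{system} holds, that every root is the class of an indecomposable summand of a tilting complex, and that
\[
\Gamma^+\colonequals\{g\in\Gamma\mid\text{there is a labelled isomorphism }\End(Ag)\cong A\}
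\]
is a subgroup. Then $\rDPic(A)$ acts on $K_0(A)$ by signed permutations preserving \eqref{cartan}. The subgroup $G_\Sigma$ which acts by sign changes is isomorphic to $\Gamma^+/N$.
\end{lemma}
\begin{proof}
By Theorem \ref{kernel} and (S4), the class of an indecomposable summand of a tilting complex is a primitive vector on a ray of $\cH$, and so is a root. Thus any $F\in\DPic(A)$ permutes the roots, and hence acts by a signed permutation. In particular it preserves $\cH$, marked complexes and arrows. Since $C(FA)$ is a single chamber, $FA\in\cU$ by Theorem \ref{kernel}(1), and so $F$ preserves $\cU$.

The group $G_\Sigma$ acts simply transitively on the set $A\Gamma^+$, and commutes with the transitive action of $\Gamma^+$. It follows that $N$ is normal in $\Gamma^+$, with quotient $G_\Sigma$.
\end{proof}

\section{Blocks with Two Simple Modules}

\begin{setup}\label{setuptwo}
Let $A=A_2(p,s;\varepsilon,\lambda,\nu)$ be as in Theorem \ref{holm}, and put $A^\sharp\colonequals A_2(s,p;\varepsilon,\lambda,\nu)$.
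\end{setup}

The point of the following calculation, which is carried out in \S\ref{apptwo}, is that the scalars do not change under mutation.

\begin{proposition}\label{calctwo}
Under Setup \ref{setuptwo}, there are labelled isomorphisms $\End(\mu_1A)\cong A$ and $\End(\mu_0A)\cong A^\sharp$. Over both $A$ and $A^\sharp$, the new summands in $\mu_1$ and $\mu_0$ have classes $[P_0]-[P_1]$ and $2[P_1]-[P_0]$ respectively.
\end{proposition}

\begin{theorem}\label{two}
Under Setup \ref{setuptwo}, the iterated mutations of $A$ satisfy Setup \ref{system} for $\cH_2$, with no folds. Moreover, $\rDPic(A)\cong\PBr_3$.
\end{theorem}
\begin{proof}
Each of the eight chambers has one long and one short generator. Say that it has \emph{type $i$} if the long generator is $\pm2\f_i$. Call $T=T_0\oplus T_1\in\tilt A$ \emph{good} if $[T_0]$ and $[T_1]$ are the long and short generators of a chamber, and $\End(T)$ has a labelled isomorphism to $A$ in type $0$, or to $A^\sharp$ in type $1$.

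By \eqref{opposite} and the duality $\Hom_A(-,A)$, Proposition \ref{calctwo} also holds for right mutations. So each mutation of a good complex crosses a wall into the adjacent chamber, with $\mu_1^{\pm1}$ keeping the type and $\mu_0^{\pm1}$ changing it. We claim that the result is again good.

In type $0$ this is Proposition \ref{calctwo}. Since $\End(\mu_0^{-1}A)\cong A^\sharp$, we have $\End(\mu_0A^\sharp)\cong A$. Next, $\mu_1\mu_0\mu_1A$ is reached from $A$ along an atom, so it is two-term by Proposition \ref{known}(2). Its summands have the same classes as those of $(\mu_0^{-1}A)[1]$, so these complexes are isomorphic. As $\End(\mu_0\mu_1A)\cong A^\sharp$, this gives $\End(\mu_1A^\sharp)\cong A^\sharp$. Right mutations follow by duality, which proves the claim.

Thus (S1) and (S4) hold, with no folds. Again by Proposition \ref{known}, both atoms of length four from $T$ end at the two-term complex with cone $-C(T)$, namely $T[1]$. This gives (S2) and (S3).

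Lemma \ref{group} now applies with $\Gamma^+=\Gamma$, and $N=1$ by Theorem \ref{kernel}. Since $p\neq s$, a signed permutation preserving \eqref{cartan} lies in $\Sigma$. Hence $\rDPic(A)\cong\Gamma$. Finally, the coordinates $u=\xi_0^2$ and $v=\xi_1^2$ identify $M/\Sigma$ with $\{uv(u-v)\neq0\}\subset\C^2$, whose fundamental group is $\PBr_3$.
\end{proof}

\section{Blocks with Three Simple Modules}

\begin{setup}\label{setupthree}
Let $A=A_3(m;\varepsilon,\delta)$ be as in Theorem \ref{holm}. By Lemma \ref{zigzag}, the elements $z_i\colonequals x_iy_i+y_ix_i$ are central, and for $i\neq j$ the space $e_iAe_j$ is generated over the centre by the arrow $i\to j$.
\end{setup}

The arrangement $\cH_3$ has $32$ chambers, and $\Sigma$ permutes the eight octants simply transitively. The positive octant consists of the \emph{central} chamber $C_0$ and three \emph{corner} chambers. The $i$th corner has generators $2\f_i$, $\f_i+\f_j$ and $\f_i+\f_k$, where from now on $\{i,j,k\}=\{0,1,2\}$.

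\begin{notation}
In $\cS/\Sigma$, write $s_i$ for the arrow from the central chamber to the $i$th corner, and $t_i$ for the arrow back. Write $r_{ij}$ for the loop at the $i$th corner which crosses $\xi_j=0$. The cells around the ray $\f_i+\f_k$ give relations
\begin{equation}\label{hexagon}
\rho_j\colonequals s_ir_{ij}t_i=s_kr_{kj}t_k,\qquad r_{ij}t_is_k=t_is_kr_{kj}.
\end{equation}
Further, $\Delta=s_ir_{ij}r_{ik}t_i\rho_i$, since this path has length seven and leads from $C_0$ to $-C_0$.
\end{notation}

\subsection{Constructing the Marked Complexes}

\begin{lemma}\label{fan}
Over each chamber of $\cH_3$ there is a unique marked complex which is two-term relative to $A$. Every atom starting at $C_0$ lifts to a path through these complexes.
\end{lemma}
\begin{proof}
Write a vector as $\sum\theta_i[P_i]$. The hyperplanes of $\cH_3$ are then $\theta_i=0$, $\theta_i+\theta_j=0$ and $\theta_0+\theta_1+\theta_2=0$. Over $C_0$ and $-C_0$ we take $A$ and $A[1]$.

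Consider the orthant $\theta_i\leq0\leq\theta_j,\theta_k$. A representation $V$ of the quiver $j\leftarrow i\to k$ defines a complex
\[
T_V\colonequals\big(P_i\otimes V_i\to(P_j\otimes V_j)\oplus(P_k\otimes V_k)\big)
\]
in degrees $-1$ and $0$, whose differential is given by the arrows of $A$ tensored with the maps in $V$. Maps of this form generate $\Hom(T_V,T_V[1])$ over the centre of $A$, and they are null-homotopic when $V$ is rigid. Thus $\Hom(T_V,T_V[1])=0$ for rigid $V$.

The orthant contains five chambers, and their generators are the dimension vectors $(-\theta_i,\theta_j,\theta_k)$ of the summands of the five basic tilting representations $V$. For such $V$, the classes of the summands of $T_V$ span $\R^3$, so $T_V$ is tilting by Proposition \ref{known}(1). This gives the marked complexes in this orthant. The remaining orthants are dual, and uniqueness is Proposition \ref{known}(1).

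An atom from $C_0$ crosses each of its walls away from $C_0$. By Proposition \ref{known}(2), at each step the associated basic complex is unchanged or is replaced by a left mutation. In both cases the step is an arrow.
\end{proof}

For example, $A\rho_0$ has summands
\begin{equation}\label{okuyama}
T_0=P_0,\qquad T_1=\cone(P_2\xrightarrow{y_1}P_0),\qquad T_2=\cone(P_1\xrightarrow{x_2}P_0).
\end{equation}
This is an Okuyama--Rickard complex. Its endomorphism algebra is the only one that we need, and is calculated in \S\ref{appthree}.

\begin{proposition}\label{calcthree}
For each $j$, there is a labelled isomorphism $\End(A\rho_j)\cong A^{\op}$.
\end{proposition}

Let $\cX$ be the set of marked complexes over central chambers whose endomorphism algebra has a labelled isomorphism to $A$ or $A^{\op}$. Since $A^{\op}$ also satisfies Setup \ref{setupthree} and $\Sigma$ preserves $\cH_3$, Lemma \ref{fan} holds with any $X\in\cX$ in place of $A$. By Proposition \ref{calcthree}, $\rho_j$ maps $\cX$ to itself. This map is bijective, with inverse given by the dual of the construction \eqref{okuyama}.

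\begin{proposition}\label{closed}
Put $\cY_i\colonequals\cX s_i$. The connected component $\cU$ of $A$ in $\cX\cup\cY_0\cup\cY_1\cup\cY_2$ satisfies Setup \ref{system}.

There are no folds if $\varepsilon=\delta$. In the semidihedral case, $Xs_i$ lies in a fold if and only if either $i=0$ and $\End(X)\cong A_3(m;1,0)$, or $i=1$ and $\End(X)\cong A_3(m;0,1)$.
\end{proposition}
\begin{proof}
(S1) Let $X\in\cX$. By Lemma \ref{fan}, $Xs_ir_{ij}r_{ik}t_i\rho_i=X[1]$. Put $X'\colonequals X[1]\rho_i^{-1}\rho_k^{-1}\in\cX$, so that also $X's_ir_{ik}t_i\rho_i=X[1]$. Incoming arrows are unique, and hence
\[
Xs_ir_{ij}=X's_i.
\]
As $X\mapsto X'$ is a bijection of $\cX$, the arrow $r_{ij}$ gives a bijection of $\cY_i$. Then $t_i$ gives a bijection $\cY_i\to\cX$, because $\rho_j=s_ir_{ij}t_i$ is bijective.

(S2) The hyperplanes through a given ray divide $\R^3$ into sectors, and each sector contains a central chamber. For the ray $2\f_i$ this is clear. For $\f_i+\f_k$, evaluate $(\xi_i-\xi_k,\xi_j)$ at the points $(\pm1,\pm1,\pm1)$. The six values $(0,\pm1)$ and $(\pm2,\pm1)$ lie in the six different sectors.

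Now take a $2$-cell around some ray and a lift $T$ of its source. Choose an atom $\pi$ to the chamber of $T$ from a central chamber in the same sector. By (S1), $T=X\pi$ for some $X\in\cX$. Following $\pi$ by either side of the cell gives an atom, and the two lifts from $X$ have the same target by Lemma \ref{fan}. That lemma also gives (S3).

(S4) The cone of a member of $\cX$ is a chamber, so it suffices to consider $As_i$. Its new summand is the cone $Z$ of the left approximation
\[
\col{y_{i+2}}{x_{i+1}}\colon P_i\to P_{i+1}\oplus P_{i+2}.
\]
If this is minimal, then $Z$ is indecomposable and $C(|As_i|)$ is a chamber. Otherwise one component factors through the other. We have
\[
x_ix_{i+1}=\varepsilon z_{i+2}^{m_{i+2}-1}y_{i+2},\qquad y_iy_{i+2}=\delta z_{i+1}^{m_{i+1}-1}x_{i+1},
\]
so this happens exactly when $\varepsilon=1=m_{i+2}$ or $\delta=1=m_{i+1}$. By Theorem \ref{holm}, these are the two semidihedral cases in the statement. In both, writing $\{i,j\}=\{0,1\}$, we get $Z\cong P_j\oplus\cone(P_i\to P_2)$. Then $C(|As_i|)$ is spanned by $\f_i+\f_j$ and $\f_i\pm\f_2$, so it is the union of two chambers adjacent along $\xi_2=0$.
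\end{proof}

\subsection{Identifying the Group}
Set $\sigma_i\colonequals s_it_i$ and $\tau_{ij}\colonequals s_ir_{ij}s_i^{-1}$. These elements generate $\Gamma$. Since
\begin{equation}\label{generators}
\tau_{ij}=\Delta\rho_i^{-1}\rho_k^{-1}\qquad\text{and}\qquad\sigma_i=\tau_{ij}^{-1}\rho_j,
\end{equation}
so do $\rho_0,\rho_1,\rho_2$ and $\Delta$.

\begin{lemma}\label{topology}
There is an isomorphism $\Gamma\cong\Z\times\Art(\widetilde C_2)$, and a homomorphism $\chi\colon\Gamma\to\Z/2$ with $\chi(\rho_j)=1$ and $\chi(\Delta)=0$. Moreover, there is an isomorphism $\ker\chi\cong\PBr_4$ which sends $\tau_{02}$ to a conjugate of $A_{12}$.
\end{lemma}
\begin{proof}
To a point $\xi$, associate the polynomial $f(t)$ of degree at most two with $t^2$-coefficient $\xi_0^2$, and with $f(0)=\xi_2^2$ and $f(1)=\xi_1^2$. Its discriminant is
\[
(\xi_1^2-\xi_0^2-\xi_2^2)^2-4\xi_0^2\xi_2^2=\prod(\xi_0\pm\xi_1\pm\xi_2).
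\]
Taking the leading coefficient and the roots of $f$ thus identifies $M/\Sigma$ with the product of $\C^\times$ and the space of unordered pairs of distinct points in $\C\setminus\{0,1\}$. The second factor has fundamental group $\Art(\widetilde C_2)$ \cite{Al}.

Let $\chi$ record whether a loop exchanges the roots. This is the winding number of the discriminant modulo two. As $\rho_j$ crosses two of the hyperplanes $\xi_0\pm\xi_1\pm\xi_2=0$ and $\Delta$ crosses all four, $\chi$ has the stated values.

The double cover defined by $\chi$ consists of the factorisations $f=c(t-a)(t-b)$. The map $(c,a,b)\mapsto(0,ca,cb,c)$ identifies it with the space of ordered configurations of four points in $\C$, up to translation. The element $\tau_{02}$ is a meridian of the divisor $f(0)=0$. With a suitable choice of base point it lifts to a meridian of $a=0$, where the first two points collide.
\end{proof}

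\begin{theorem}\label{three}
Under Setup \ref{setupthree}, let $\mathfrak S(m)\leq\mathfrak S_3$ be the stabiliser of $m$.
\begin{enumerate}
\item If $\varepsilon=\delta$, then $\rDPic(A)\cong(\Z\times\Art(\widetilde C_2))\rtimes\mathfrak S(m)$, where $\mathfrak S(m)$ acts by permuting the coordinates on $M/\Sigma$.
\item In the semidihedral case, $\rDPic(A)\cong\PBr_4/\langle\!\langle A_{12}^2\rangle\!\rangle$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{calcthree} and \eqref{generators}, $\End(Ag)$ has a labelled isomorphism to $A$ if $\chi(g)=0$, and to $A^{\op}$ if $\chi(g)=1$. Every short root is the class of an indecomposable summand of some $Ag$. By Proposition \ref{closed}, for each $i$ some $Ags_i$ is not in a fold. This complex and its shift have indecomposable summands of class $\pm2\f_i$. So the condition on roots in Lemma \ref{group} holds.

(1) Here $\Gamma^+=\Gamma$ by \eqref{opposite}, and $N=1$ by Theorem \ref{kernel}. Thus $G_\Sigma\cong\Gamma$, and $\rDPic(A)/G_\Sigma$ embeds in $\mathfrak S(m)$ by \eqref{cartan}. Since $\varepsilon=\delta$, the action of $\mathfrak S(m)$ on the quiver preserves the relations. These automorphisms permute the $\f_i$ and provide a splitting.

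(2) As $A$ and $A^{\op}$ are derived equivalent, we may assume that $(\varepsilon,\delta)=(1,0)$. The minimal left approximations of $P_0$ over $A$ and $A^{\op}$ have different targets, by the proof of Proposition \ref{closed}. Hence there is no labelled isomorphism between these algebras, and $\Gamma^+=\ker\chi$. The $m_i$ are distinct, so $\rDPic(A)=G_\Sigma\cong\Gamma^+/N$.

By Theorem \ref{kernel} and Proposition \ref{closed}, $N$ is generated by the elements
\[
g\tau_{02}^2g^{-1}\quad\text{with }\chi(g)=0,\qquad\qquad g\tau_{12}^2g^{-1}\quad\text{with }\chi(g)=1.
\]
The second relation in \eqref{hexagon} gives $\tau_{02}=\sigma_0\tau_{12}\sigma_0^{-1}$, and $\chi(\sigma_0)=1$ by \eqref{generators}. So the two families coincide, and $N$ is the normal closure of $\tau_{02}^2$ in $\Gamma^+$. Lemma \ref{topology} completes the proof.
\end{proof}

Together with Theorems \ref{holm} and \ref{two}, this proves Theorem \ref{intromain}. Note that $m$ is constant exactly for the defect groups $V_4$ and $Q_8$.

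\begin{corollary}\label{posets}
Let $B$ be a tame block with $\ell\geq2$, and exclude the semidihedral case with $\ell=3$. Then $\tilt B$ is isomorphic to the set of vertices of the universal cover of the Salvetti complex of $\cH_\ell$, ordered by the existence of directed paths.
\end{corollary}
\begin{proof}
There are no folds, by Theorem \ref{two} and Proposition \ref{closed}. Combine Theorem \ref{kernel}(3) with Proposition \ref{known}(3).
\end{proof}

\section{Lifting to Characteristic Zero}

Let $\cO$ be the ring of Witt vectors of $k$, and let $\Lambda$ be the block over $\cO$ which lifts a tame block $B$. We use three known results. First, reduction to the residue field gives a bijection on tilting complexes \cite{R2}. Second, the group of $\cO$-linear Morita self-equivalences of $\Lambda$ is finite \cite{Ei3}. Third, a block is self-dual for the form $(a,b)\mapsto\operatorname{tr}(uab)$ on its generic fibre, where $\operatorname{tr}$ is the reduced trace and $u$ is a central unit. A derived equivalent order is self-dual for the same $u$, up to a sign on each simple factor \cite[\S4]{Ei1}.

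\begin{theorem}\label{witt}
The map $\DPic(\Lambda)\to\rDPic(B)$ has finite kernel, and its image $H$ has finite index. In particular, $\DPic(\Lambda)$ is finitely presented.
\end{theorem}
\begin{proof}
An element of the kernel fixes each indecomposable projective $\Lambda$-module, by uniqueness of lifts. It is thus a Morita equivalence, so the kernel is finite.

The group $\rDPic(B)$ acts on $\tilt B$ with finite stabilisers, so it suffices to show that $H$ has finitely many orbits. Basic tilting complexes for $\Lambda$ with isomorphic endomorphism rings lie in the same orbit. We therefore show that there are only finitely many such rings.

Write $\Lambda=\cO\otimes_{\cO_0}\Lambda_0$, where $\cO_0$ is a finite unramified extension of $\Z_2$ whose residue field splits the block $\Lambda_0$. Mutation commutes with extension of this field. Since the mutation graph is connected, every member of $\tilt B$ comes from a tilting complex $T$ for $\Lambda_0$.

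By Theorem \ref{kernel}, or directly if $\ell=1$, only finitely many classes $[T]$ occur. Hence the orders $E=\End(T)$ have bounded rank. Their generic fibres are Morita equivalent to that of $\Lambda_0$, so there are finitely many of these up to isomorphism. Fix one, and a maximal order $\mathfrak M$ in it. After conjugating, we may assume that $E\subseteq\mathfrak M$. Self-duality then gives $u^{-1}\mathfrak M\subseteq E$, with finitely many possibilities for $u$. As $\cO_0$ has finite residue field, this leaves finitely many choices for $E$.

The last statement follows since the groups in Theorem \ref{intromain} are finitely presented.
\end{proof}

\appendix
\section{Calculating Endomorphism Algebras}

Here we prove Propositions \ref{calctwo} and \ref{calcthree}. All the complexes are concentrated in degrees $-1$ and $0$. A map between two-term complexes is written as the pair $(f^{-1},f^0)$ of its components, and a map to or from a stalk complex is written as its component in degree zero. Recall that $k$ has characteristic two, so there are no signs.

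\subsection{Recognising the Algebras}
Let $A$ be an algebra from Theorem \ref{holm}, or one of the algebras $A^\sharp$. Setting $\varepsilon,\delta,\lambda,\nu$ to zero gives a Brauer graph algebra $A^0$. The subpaths of the cycles defining the $\omega_i$ form its \emph{standard basis}, where each $\omega_i$ is counted once. Its socle is spanned by the $\omega_i$, and its dimension $d$ is $9p+s$ or $4(m_0+m_1+m_2)$.

We compare $A$ with $A^0$ by a degeneration of the kind used in \cite{ES}. Give the arrows the following weights.
\[
\alpha\colon\tfrac1{4p},\qquad\beta,\gamma\colon\tfrac3{8p},\qquad\eta\colon\tfrac1s,\qquad x_i,y_i\colon\tfrac1{2m_i}.
\]

\begin{lemma}\label{recognise}
With notation as above, the following hold.
\begin{enumerate}
\item Paths of weight greater than one vanish in $A$, and the standard basis spans $A$. In particular $\dim A\leq d$.
\item Let $E$ be an algebra of dimension $d$. Suppose that a homomorphism from the path algebra to $E$ sends the arrows into the radical, respects the relations of $A$, and is nonzero on each $\omega_i$. Then it induces an isomorphism $A\cong E$.
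\end{enumerate}
\end{lemma}
\begin{proof}
The relations defining the $\omega_i$ are homogeneous of weight one. In every other relation, each term on the right with nonzero coefficient has greater weight than the left hand side. For the relation on $\alpha^2$ this is immediate. For the rest it amounts to the inequalities
\[
\tfrac3{4p}+\tfrac1s<1\quad\text{if }\varepsilon=1,\qquad\qquad
\tfrac1{m_0}+\tfrac1{m_1}+\tfrac1{m_2}<2\quad\text{if }(\varepsilon,\delta)\neq(0,0),
\]
for $A_2$ and $A_3$ respectively, which hold for our parameters. So the graded algebra associated to the weight filtration on $A$ is a quotient of $A^0$. The filtration is separated, and (1) follows.

The same argument applies to the image of $A$ in $E$. There the $\omega_i$ survive in the associated graded algebra, as they have the top weight. Every nonzero ideal of $A^0$ contains some $\omega_i$, so the image has dimension $d$. This proves (2).
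\end{proof}

In each application below, $\dim\End(T)$ is the value of \eqref{cartan} on $[T]$, and this equals the required $d$. We also use the following observation. If $\partial$ is the differential of a two-term complex and $h$ is a homotopy, then a symmetrising form on $A$ takes the same value on the traces of $h\partial$ and $\partial h$. Such a form is nonzero on each $\omega_i$. Hence
\begin{equation}\label{nonzero}
\text{an endomorphism $(0,f)$, where $f$ has trace $\omega_i$, is not null-homotopic.}
\end{equation}

\subsection{Proof of Proposition \ref{calctwo}}\label{apptwo}
Put $\zeta\colonequals\gamma\alpha\beta$. In $A$, we have
\begin{equation}\label{identities}
\beta\gamma\beta=\gamma\beta\gamma=0,\qquad\alpha^2\beta=\gamma\alpha^2=0,\qquad\eta\zeta=\zeta\eta=0.
\end{equation}
The first pair is clear if $\varepsilon=0$. If $\varepsilon=1$, then $p=2$ and $s\geq4$, so $\beta\gamma\beta=\alpha\beta\gamma\alpha\beta\eta^{s-2}$ has weight greater than one, and dually for $\gamma\beta\gamma$. The second pair follows from the relation on $\alpha^2$. For the third, $\eta\zeta=\varepsilon\zeta^{p-1}\gamma\alpha^2\beta$ and dually.

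The standard basis shows that the minimal left approximations are
\[
\beta\colon P_1\to P_0\qquad\text{and}\qquad\partial\colonequals\col{\gamma}{\gamma\alpha}\colon P_0\to P_1\oplus P_1.
\]
For minimality of $\partial$, note that $\eta\gamma\in\zeta A$, so the radical of $e_1Ae_0$ over $e_1Ae_1$ is $\zeta Ae_0$. The same argument applies to $A^\sharp$, whose dimension is established below. This gives the statement on classes.

\smallskip\noindent\emph{Mutation at $1$.} Let $U=\cone(\beta)$ and $z=\varepsilon(\alpha\beta\gamma)^{p-1}\alpha$, so that $z\beta=\beta\eta$. Then $z^2=0$, because $\alpha\beta\gamma\alpha$ has weight $5/8$ when $p=2$. Using \eqref{identities}, define chain maps
\begin{align*}
\alpha'&=\alpha\colon P_0\to P_0,&\beta'&=\beta\gamma\colon U\to P_0,\\
\gamma'&=1\colon P_0\to U,&\eta'&=(\eta,z)\colon U\to U.
\end{align*}
Since $\beta'\gamma'=\beta\gamma$, the two relations at vertex $0$ hold, and $\omega_0'=\omega_0$. Further,
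\begin{gather*}
\beta'\eta'=\varepsilon\omega_0=\varepsilon(\alpha'\beta'\gamma')^{p-1}\alpha'\beta',\qquad
\eta'\gamma'=z=\varepsilon(\gamma'\alpha'\beta')^{p-1}\gamma'\alpha',\\
\gamma'\beta'=(0,\beta\gamma)\simeq(\gamma\beta,0)=\varepsilon\eta'^{\,s-1},\qquad
\eta'^{\,s}=(\omega_1,0)\simeq(0,\omega_0)=(\gamma'\alpha'\beta')^p.
\end{gather*}
The homotopies are $\gamma$ and $\zeta^{p-1}\gamma\alpha$. By \eqref{nonzero} and Lemma \ref{recognise}, $\End(P_0\oplus U)\cong A$.

\smallskip\noindent\emph{Mutation at $0$.} Let $W=\cone(\partial)$, and define chain maps
\begin{align*}
\alpha'&=\left(\alpha,\mat0100\right)\colon W\to W,&\beta'&=\col01\colon P_1\to W,\\
\gamma'&=(\eta\ \ \varepsilon\zeta^{p-1})\colon W\to P_1,&\eta'&=\zeta\colon P_1\to P_1.
\end{align*}
We check the relations of $A^\sharp$, using \eqref{identities} throughout. First, $\gamma'\beta'=\varepsilon\eta'^{\,p-1}$ and $\gamma'\alpha'\beta'=\eta$, so that $\eta'^{\,p}=\omega_1=(\gamma'\alpha'\beta')^s$. Next,
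\begin{align*}
\beta'\eta'&=\col0\zeta\simeq\col{\gamma\beta}0=\varepsilon(\alpha'\beta'\gamma')^{s-1}\alpha'\beta',\\
\eta'\gamma'&=(0\ \ \varepsilon\omega_1)=\varepsilon(\gamma'\alpha'\beta')^{s-1}\gamma'\alpha',
\end{align*}
where the homotopy is $\beta$. Now put $w\colonequals(\beta'\gamma'\alpha')^{s-1}\beta'\gamma'=\beta'\eta^{s-1}\gamma'$. Then
\[
w=\left(0,\mat00{\omega_1}0\right),\qquad w\alpha'=\left(0,\mat000{\omega_1}\right),\qquad\alpha'w=\left(0,\mat{\omega_1}000\right).
\]
The homotopy $(\alpha\beta\zeta^{p-1}\ \ \beta\zeta^{p-1})$ shows that $\alpha'w\simeq w\alpha'$, which is the relation defining $\omega_0'$. Finally, the homotopy $(\lambda\beta\zeta^{p-1}\ \ \nu\beta\zeta^{p-1})$ shows that
\[
\alpha'^{\,2}=(\alpha^2,0)\simeq\lambda w+\nu w\alpha'.
\]
By \eqref{nonzero} and Lemma \ref{recognise}, $\End(W\oplus P_1)\cong A^\sharp$.\qed

\subsection{Proof of Proposition \ref{calcthree}}\label{appthree}

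\begin{lemma}\label{zigzag}
In an algebra $A_3(m;\varepsilon,\delta)$ from Theorem \ref{holm}, all paths of the forms $xxy$, $yxx$, $yyx$ and $xyy$ vanish. Consequently each $z_i$ is central, and for $i\neq j$ the arrow $i\to j$ generates $e_iAe_j$ over the centre.
\end{lemma}
\begin{proof}
Applying two relations gives
\[
x_ix_{i+1}y_{i+1}=\varepsilon\delta(y_{i+2}x_{i+2})^{m_{i+2}-1}(x_iy_i)^{m_i-1}x_i.
\]
If $\varepsilon\delta\neq0$, then every $m_j\geq2$, and the right hand side properly contains the path $x_{i+2}x_iy_i$ of the same form. Iterating, it lies in every power of the radical and so vanishes. The other three forms are symmetric. It follows that $z_i$ commutes with every arrow, and the last claim follows from Lemma \ref{recognise}(1).
\end{proof}

We treat $j=0$, and the other cases follow by rotating the indices. Let $T$ be as in \eqref{okuyama}, and put $X=x_2y_2$ and $Y=y_1x_1$. By Lemma \ref{zigzag}, $Xy_1=0=Yx_2$, and so $XY=YX=0$. Define chain maps
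\begin{align*}
x_2'&=X\colon T_1\to T_0,&y_1'&=Y\colon T_2\to T_0,\\
x_1'&=1\colon T_0\to T_2,&y_2'&=1\colon T_0\to T_1,\\
x_0'&=(y_0,\delta X^{m_2-1})\colon T_2\to T_1,&y_0'&=(x_0,\varepsilon Y^{m_1-1})\colon T_1\to T_2.
\end{align*}
Since $\varepsilon\delta\neq0$ implies that every $m_i\geq2$, we have $x_0'y_0'=(y_0x_0,0)$ and $y_0'x_0'=(x_0y_0,0)$. Using the same implication in the third line below,
\begin{align*}
x_0'x_1'&=\delta X^{m_2-1}=\delta(y_2'x_2')^{m_2-1}y_2',\\
x_2'x_0'&=\delta\omega_0=\delta(y_1'x_1')^{m_1-1}y_1',\\
x_1'x_2'&=(0,X)\simeq(y_2y_1,0)=\delta(y_0'x_0')^{m_0-1}y_0',
\end{align*}
where the homotopy is $y_2$. Further, $(x_2'y_2')^{m_2}=\omega_0=(y_1'x_1')^{m_1}$, and the homotopy $(x_1y_1)^{m_1-1}x_1$ gives
\[
(x_0'y_0')^{m_0}=(\omega_2,0)\simeq(0,\omega_0)=(y_2'x_2')^{m_2}.
\]
Interchanging $x$ with $y$, $\varepsilon$ with $\delta$, and the indices $1$ and $2$ gives the remaining relations of $A_3(m;\delta,\varepsilon)$. By \eqref{nonzero}, Lemma \ref{recognise} and \eqref{opposite}, there is a labelled isomorphism $\End(T)\cong A^{\op}$.\qed

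\begin{thebibliography}{PSZ}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014).

\bibitem[Ai]{Ai} T.~Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory \textbf{16} (2013).

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory \textbf{11} (2017).

\bibitem[Al]{Al} D.~Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Au]{Au} J.~August, \emph{The tilting theory of contraction algebras}, Adv. Math. \textbf{374} (2020).

\bibitem[De]{De} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972).

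\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3.

\bibitem[E1]{Ei1} F.~Eisele, \emph{$p$-adic lifting problems and derived equivalences}, J. Algebra \textbf{356} (2012).

\bibitem[E2]{Ei2} F.~Eisele, \emph{Bijections of silting complexes and derived Picard groups}, J. Lond. Math. Soc. \textbf{106} (2022).

\bibitem[E3]{Ei3} F.~Eisele, \emph{On the geometry of lattices and finiteness of Picard groups}, J. Reine Angew. Math. \textbf{782} (2022).

\bibitem[EJR]{EJR} F.~Eisele, G.~Janssens, and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018).

\bibitem[Er]{Er} K.~Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math., vol.~1428, Springer, Berlin, 1990.

\bibitem[ES]{ES} K.~Erdmann and A.~Skowro\'nski, \emph{Weighted surface algebras}, J. Algebra \textbf{505} (2018).

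\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, Geom. Topol. \textbf{22} (2018).

\bibitem[H1]{H1} T.~Holm, \emph{Derived equivalent tame blocks}, J. Algebra \textbf{194} (1997).

\bibitem[H2]{H2} T.~Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra \textbf{211} (1999).

\bibitem[M]{Ma} N.~Macgregor, \emph{Morita equivalence classes of tame blocks of finite groups}, J. Algebra \textbf{608} (2022).

\bibitem[OZ]{OZ} S.~Opper and A.~Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. \textbf{402} (2022).

\bibitem[PSZ]{PSZ} D.~Pauksztello, M.~Saor\'in, and A.~Zvonareva, \emph{Contractibility of the stability manifold for silting-discrete algebras}, Forum Math. \textbf{30} (2018).

\bibitem[QW]{QW} Y.~Qiu and J.~Woolf, \emph{Contractible stability spaces and faithful braid group actions}, Geom. Topol. \textbf{22} (2018).

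\bibitem[R1]{R1} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. \textbf{43} (1991).

\bibitem[R2]{R2} J.~Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra \textbf{142} (1991).

\bibitem[RZ]{RZ} R.~Rouquier and A.~Zimmermann, \emph{Picard groups for derived module categories}, Proc. London Math. Soc. \textbf{87} (2003).

\bibitem[S]{S} M.~Salvetti, \emph{Topology of the complement of real hyperplanes in $\mathbb C^N$}, Invent. Math. \textbf{88} (1987).

\bibitem[VZ]{VZ} Y.~Volkov and A.~Zvonareva, \emph{Derived Picard groups of selfinjective Nakayama algebras}, Manuscripta Math. \textbf{152} (2017).

\bibitem[ZZ]{ZZ} G.~Zhou and A.~Zimmermann, \emph{Classifying tame blocks and weakly symmetric algebras up to stable equivalences of Morita type}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[Z]{Z} A.~Zvonareva, \emph{Mutations and the derived Picard group of the Brauer star algebra}, J. Algebra \textbf{443} (2015).

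\end{thebibliography}
\end{document}
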